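\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\op\mathcal
\let\set\mathscr
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Locally periodic approximation and the $G$-closure problem]
{Locally periodic approximation of arbitrary elliptic operators
and a rate of convergence in the $G$-closure problem}
\author{Claude}
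\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider matrix elliptic operators $-\Div A\nabla$ on $L_2(\R^d)^n$, not
necessarily self-adjoint, whose coefficients are merely measurable and take
values in a given compact set of phases. We show that every such operator can be
replaced by a locally periodic one, made of the same phases and having $N^d$
pixels in its cell, so that the resolvent changes by $O((\log N)^{-\gamma})$ in
the operator norm. The main step is to prove that the effective tensors of
periodic composites with $N^d$ pixels are $O((\log N)^{-1/22})$-dense in the
$G$-closure. An example shows that the rate cannot be better than a power of
$\log N$. In particular, the $G$-closure of any finite set of phases is
computable. The method also gives an a priori error bound for the finite element
approximation of quasiconvex envelopes, and a necessary and sufficient test for a
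set of phases to produce only coercive operators.
\end{abstract}

\maketitle

\section{Introduction}

Homogenization theory asks two kinds of questions. In the first, a microstructure
is given, and one wants to know how far the operator $\op A=-\Div A\nabla$ is from
its effective counterpart. In the second, which comes from the theory of
composites and from optimal design, only the constituent materials are given, and
one wants to know which effective operators can be made from them.

Questions of the first kind have quantitative answers. For $\eps$-periodic
coefficients the resolvent converges in norm at the rate $\eps$ \cite{BSu03}.
Senik \cite{Se17} proved this, together with a second-order approximation, for
non-self-adjoint locally periodic systems $-\Div A(x,x/\eps)\nabla$. For later
work, see \cite{Se22} and \cite{Se26} on rougher dependence on the slow variable,
and \cite{ShXZ26} and \cite{NWXZ26} on multiscale and quasiperiodic media. All of
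these results presuppose some structure in the coefficients.

Locally periodic operators are central to the second question as well. Fix a
compact set $\set K$ of tensors, called phases. By a theorem of Dal~Maso and Kohn
(see \cite{R01} and \cite{A02}), every $H$-limit of $\set K$-valued coefficients
takes its values in the closure $\set G$ of the set of effective tensors of
\emph{periodic} $\set K$-valued composites. To determine $\set G$ is the
$G$-closure problem. The theorem says nothing about how complicated the periodic
cell may have to be, and a good composite may involve any number of length scales.
So a search through periodic cells gives inner approximations of $\set G$, but it
gives no indication of how much is still missing.

In this paper we bound the complexity of the cell. Let $\set G_N$ be the set of
effective tensors of the periodic composites that are constant on each of $N^d$
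equal cubes of the cell. For elliptic systems in any dimension, self-adjoint or
not, and with volume fractions taken into account, we prove that
\begin{equation}\label{intro G}
\sup_{a\in\set G}\dist(a,\set G_N)\le C(\log N)^{-1/22}
\end{equation}
(Theorem~\ref{thm G}). The logarithm is unavoidable: for a certain $\set K$ the
left side is at least $c(\log N)^{-12}$ (Theorem~\ref{thm lower}). From
\eqref{intro G} we deduce an operator estimate that needs no structure at all. For
\emph{any} measurable $\set K$-valued $A$ there is a $\set K$-valued locally
periodic operator $\op A_N^\eps$, with $\eps=N^{-3}$ and $N^d$ pixels in the cell,
such that
\begin{equation}\label{intro R}
\norm{(\op A+1)^{-1}-(\op A_N^\eps+1)^{-1}}_{L_2\to L_2}\le C(\log N)^{-\gamma}
\end{equation}
(Theorem~\ref{thm R}). Behind both estimates is a result on quasiconvexity. Let
$W$ be a coercive, locally Lipschitz integrand of quadratic growth, $W^{qc}$ its
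quasiconvex envelope, and $W_N$ the result of restricting the cell formula for
$W^{qc}$ to piecewise affine functions on a mesh of size $1/N$. Then
\begin{equation}\label{intro W}
0\le W_N(F)-W^{qc}(F)\le C(\log N)^{-1/11}(1+\abs F)^2
\end{equation}
(Theorem~\ref{thm W}). Finally, it is remarked in \cite[Section~3]{Se17} that no
algebraic criterion is known for the coercivity hypothesis of that paper.
Theorem~\ref{thm c} gives a sequence of finite-dimensional tests such that all
$\set K$-valued coefficients satisfy this hypothesis if and only if $\set K$
passes one of the tests.

The set $\set G$ is known explicitly in a few cases, the classical one being that
of two isotropic conductors \cite{T85}, \cite{LCh84}; see \cite{Mi02} and
\cite{Mi21} for the state of the problem. The usual approach is to match outer
bounds from the translation method with inner bounds from laminates. This cannot
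succeed in general, because laminates do not exhaust all microstructures
\cite{Sv92}, \cite[Chapter~31]{Mi02}. Nor can quasiconvexity be expressed by a
local condition \cite{Kr99}. It is classical that $W_N\to W^{qc}$, but the known
rates concern integrands for which an optimal laminate is available \cite{L96},
\cite{Ch99}. Already for the four wells of Tartar the energy decays more slowly
than any power of the smallest scale \cite{RT22}. Error estimates for general
integrands exist for the rank-one convex envelope \cite{DW00}, \cite{Ba04}, which
is only an upper bound for $W^{qc}$. Numerical homogenization \cite{MP14}
approximates an arbitrary $\op A$ at an algebraic rate, but by a discrete operator
that is not itself a composite of the given phases. As far as I know, no explicit
rate in \eqref{intro G}, \eqref{intro R} or \eqref{intro W} has been obtained
before, even a very slow one.

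The proof of \eqref{intro W} has three steps. First, an average of the functions
$W_N$ over many resolutions satisfies Jensen's inequality, up to a small absolute
error, for gradients of trigonometric polynomials of moderate degree. Second, the
absolute error can be traded for one proportional to the energy of the test
function. The reason is that independent random translates of a trigonometric
polynomial can be added up without raising its degree. Third, after a random
dilation and translation, an arbitrary gradient is close to a martingale whose
increments are gradients of moderate degree on dyadic cubes. Since the errors are
now proportional to the energies of the increments, they can be summed over any
number of scales.

Several devices are borrowed. Dyadic martingales were brought to bear on
quasiconvexity by M\"uller \cite{Mu99a}, whose comparison of Haar coefficients
with derivatives we also use for the lower bound. Random dyadic grids come from
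\cite{NTV03}, and the use of mollification to obtain rates for Bellman equations
from \cite{Kry00}. In the proof of \eqref{intro R}, a good scale is selected as in
quantitative differentiation \cite{Do85}, and local solutions are reduced to a
finite-dimensional space as in \cite{BL11}. The example is a staircase laminate
(cf.~\cite{CFM05}) analyzed with a function of Burkholder type \cite{Bu84}.

The paper is organized as follows. After fixing the notation in
Section~\ref{sec notation}, we describe the operators in
Section~\ref{sec original} and their effective tensors in
Section~\ref{sec effective}. Section~\ref{sec cell} carries out the three steps
just described. The theorems are stated in Section~\ref{sec results}. In
Section~\ref{sec proofs} we combine the steps into one inequality and derive the
theorems.

\section{Notation}\label{sec notation}

Throughout, $d\ge2$, $Q=[0,1)^d$, and ``periodic'' means $\Z^d$-periodic. The
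space of periodic functions in $H^1_{\mathrm{loc}}$ is $\tilde H^1(Q)$. We write
$\norm{\cdot}_\Sigma$ and $(\cdot,\cdot)_\Sigma$ for the norm and the inner product
of $L_2(\Sigma)$, and drop the subscript when $\Sigma=Q$. The mean of $f$ over a
cube $\Delta$ is $f_\Delta$. The dyadic cubes of generation $j$ are the sets
$2^{-j}(z+Q)$ with $z\in\Z^d$, and $\op E_j$ replaces a function by its means over
these cubes. The letters $N$, $N'$ and $K$ always denote powers of $2$, and
logarithms are to base~$2$.

The hyperplanes $x_i\in N^{-1}\Z$ and $x_i-x_j\in N^{-1}\Z$ cut $Q$ into
simplices. We call this the mesh of order $N$; it refines all meshes of lower
order. In each of its simplices, the dyadic cubes of side $(NK)^{-1}$ that are not
contained in a single simplex occupy a fraction $O(1/K)$ of the volume. Let
$\set P_N$ be the space of continuous vector functions that are affine on each
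simplex and vanish on $\partial Q$. We extend them periodically when convenient.
Note that $\set P_1=\{0\}$. By \cite{SZ90}, for any $v\in H^2(Q)\cap H^1_0(Q)$
there is $\varphi\in\set P_N$ with
\begin{equation}\label{interp}
\norm{\nabla(v-\varphi)}\lesssim N^{-1}\norm{\nabla^2v}.
\end{equation}
By $\set T_K$ we denote the space of real vector-valued trigonometric polynomials
with frequencies $k\in\Z^d$, $0<\abs k\le K$.

For $0<\tau\le1$, a $\tau$-cut-off for a cube $\Delta$ of side $h$ is a smooth
function $\chi$ with values in $[0,1]$ that vanishes near $\partial\Delta$, equals
$1$ at distance more than $\tau h/4$ from $\partial\Delta$, and satisfies
$\abs{\nabla^i\chi}\lesssim(\tau h)^{-i}$ for $i=1,2$. If $\phi\in\tilde H^1(Q)$ has
mean zero, $\phi_K=K^{-1}\phi(K\cdot)$ and $\chi$ is a $K^{-1}$-cut-off for $Q$,
then by periodicity and Poincar\'e's inequality
\begin{equation}\label{cutoff}
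\norm{\nabla(\chi\phi_K)-\nabla\phi_K}\lesssim K^{-1/2}\norm{\nabla\phi}.
\end{equation}

Here and below, $\alpha\lesssim\beta$ means that $\alpha\le C\beta$. The constants
$C$ depend only on the dimensions of the spaces involved and on the parameter
$\lambda$, where it is present.

\section{Original operator}\label{sec original}

A \emph{phase} is a pair $(A,\theta)$, where $A$ is a linear operator on
$\C^{d\times n}$ and $\theta\in\R^s$ is a label. The label serves to keep track of
volume fractions or costs. For instance, if there are $s$ phases and their labels
are the basis vectors of $\R^s$, then the mean of $\theta$ is the list of volume
fractions. Let $\set K$ be a nonempty compact set of phases. A \emph{mixture} is a
measurable map $(A,\theta)\colon\R^d\to\set K$, and the associated operator on
$L_2(\R^d)^n$ is $\op A=-\Div A\nabla$.

Put
\[
q(\xi)=\min_{(A,\theta)\in\set K}\Re\langle A\xi,\xi\rangle,
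\qquad\xi\in\C^{d\times n},
\]
and let $c(\set K)$ be the largest real $c$ such that
$\int q(\nabla u)\ge c\int\abs{\nabla u}^2$ for all $u\in C_c^\infty(\R^d)^n$. By
scaling, density and \eqref{cutoff}, the same constant results if $u$ ranges over
$H^1(\R^d)^n$, $H^1_0(Q)^n$ or $\tilde H^1(Q)^n$. For $N\ge2$, let $c_N(\set K)$ be
the constant that results if $u$ ranges over $\set P_N$.

The coercivity hypothesis of \cite{Se17} is that there are $c_A>0$ and $C_A$ such
that, for all small $\eps$ and all $u\in H^1(\R^d)^n$,
\begin{equation}\label{garding}
\Re\bigl(A(x,x/\eps)\nabla u,\nabla u\bigr)_{\R^d}+C_A\norm u_{\R^d}^2
\ge c_A\norm{\nabla u}_{\R^d}^2.
\end{equation}

\begin{lem}\label{lem garding}
Condition \eqref{garding} holds for all locally periodic coefficients with values
in $\set K$ if and only if $c(\set K)>0$.
\end{lem}

\begin{proof}
Sufficiency is clear. If $c(\set K)\le0$, choose disjoint cubes $Q_i\subset Q$ and
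nonzero $u_i\in C_c^\infty(Q_i)^n$ with
$\int q(\nabla u_i)\le i^{-1}\int\abs{\nabla u_i}^2$. Take a periodic mixture such
that $\Re\langle A\nabla u_i,\nabla u_i\rangle=q(\nabla u_i)$ on $Q_i$. Testing
\eqref{garding} with $u_i(x/\eps)$ and letting $\eps\to0$, we get $c_A\le1/i$ for
every $i$.
\end{proof}

Except in Theorem~\ref{thm c}, we assume that for some $\lambda\in(0,1]$
\begin{equation}\label{ellipticity}
c(\set K)\ge\lambda,\qquad\abs A+\abs\theta\le\lambda^{-1}
\quad\text{for all }(A,\theta)\in\set K.
\end{equation}
This covers phases with $\Re A\ge\lambda$ and, by Korn's inequality, the usual
tensors of linear elasticity. It implies that $\op A+1$ is an isomorphism of
$H^1(\R^d)^n$ onto $H^{-1}(\R^d)^n$.

We shall need two standard local estimates. Let $Q_z=z+Q$, let $Q_z^*$ be the
concentric cube of side $3$, and let $\set H_z$ be the Hilbert space of all
$u\in H^1(Q_z^*)^n$ for which
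\[
\norm u_{\set H_z}^2=\norm u_{H^1(Q_z^*)}^2+\norm{\Div A\nabla u}_{Q_z^*}^2<\infty.
\]
Then there is $p>2$, depending only on $d$, $n$ and $\lambda$, such that
\begin{equation}\label{local}
\norm{\nabla u}_{Q_z}^2\lesssim\norm u_{Q_z^*}\norm u_{\set H_z},\qquad
\norm{\nabla u}_{L_p(Q_z)}\lesssim\norm u_{\set H_z}.
\end{equation}
The first is Caccioppoli's inequality, whose proof uses coercivity only on
products of $u$ with cut-off functions. The second is Meyers' estimate, which
follows from Caccioppoli's inequality by Gehring's lemma \cite[Chapter~V]{Gi83}.

\section{Effective tensors}\label{sec effective}

Let $(A,\theta)$ be a periodic mixture. For $\xi\in\C^{d\times n}$, the corrector
$w_\xi\in\tilde H^1(Q)^n$ is the solution with mean zero of
$\Div A(\xi+\nabla w_\xi)=0$. It is linear in $\xi$, and we write $I+\nabla w$ for
the map $\xi\mapsto\xi+\nabla w_\xi$. By \eqref{ellipticity},
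$\norm{\nabla w}\lesssim1$. The \emph{effective pair} of the mixture is
\[
A^0=\int_QA(I+\nabla w),\qquad\theta^0=\int_Q\theta.
\]
Recall that the effective tensor of $A^*$ is $(A^0)^*$. The \emph{$G$-closure}
$\set G$ is the closure of the set of all effective pairs; it is compact. Its
subset $\set G_N$ consists of the effective pairs of the periodic mixtures that are
constant on the dyadic cubes of side $1/N$. We call these cubes pixels.

The effective tensor can be read off from approximate solutions.

\begin{lem}\label{lem residual}
Let $(A,\theta)$ be a periodic mixture. Suppose that $E-I$ is the gradient of a
periodic function and that $J$ is periodic and divergence free, both being square
integrable fields of operators on $\C^{d\times n}$. Then
\[
\norm E\lesssim1+\norm{J-AE},\qquad\abs{J_Q-A^0}\lesssim\norm{J-AE}.
\]
\end{lem}

\begin{proof}
Let $E_0=I+\nabla w$. Then $E-E_0$ is a periodic gradient and
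$\Div A(E-E_0)=\Div(AE-J)$, so $\norm{E-E_0}\lesssim\norm{J-AE}$. It remains to
note that $J_Q-A^0$ is the mean of $(J-AE)+A(E-E_0)$.
\end{proof}

For non-periodic mixtures we use a quantitative div-curl lemma. If $\Delta$ is a
dyadic cube of side $h=2^{-j}\le1$, define the weak oscillation of $f$ on $\Delta$
by
\[
\beta_\Delta(f)=\sup\bigl\{\abs{(f-f_\Delta,\varphi)_\Delta}\colon
\varphi\in H^1(\Delta),\ h\norm{\nabla\varphi}_\Delta\le1\bigr\}.
\]
By Poincar\'e's inequality,
$\norm{(\op E_{i+1}-\op E_i)\varphi}_\Delta\lesssim2^{-i}\norm{\nabla\varphi}_\Delta$
for $i\ge j$. Hence
\[
\beta_\Delta(f)\lesssim\sum_{i\ge j}2^{j-i}\norm{(\op E_{i+1}-\op E_i)f}_\Delta.
\]
Two consequences follow. Summing over the dyadic cubes of all generations, we have
\begin{equation}\label{carleson}
\sum_{\Delta\subset Q_z}\beta_\Delta(f)^2\lesssim\norm f_{Q_z}^2;
\end{equation}
and if $f$ has period $h/K$ in each variable, then
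\begin{equation}\label{beta periodic}
\beta_\Delta(f)\lesssim K^{-1}\norm f_\Delta.
\end{equation}
For a pair $\mathbf u=(u,J)$, where $u\in H^1(\Delta)^n$ and
$J\in L_2(\Delta)^{d\times n}$, put
\[
\norm{\mathbf u}_\Delta=\norm{\nabla u}_\Delta+\norm J_\Delta+\norm{\Div J}_\Delta,
\qquad\beta_\Delta(\mathbf u)=\beta_\Delta(\nabla u)+\beta_\Delta(J).
\]

\begin{lem}\label{lem divcurl}
Let $\mathbf u=(u,J)$ and $\mathbf v=(v,J^+)$, and let $\chi$ be a $\tau$-cut-off
for $\Delta$. Then
\[
\abs{(\chi(\nabla u-(\nabla u)_\Delta),J^+)_\Delta}
+\abs{(\chi(J-J_\Delta),\nabla v)_\Delta}
\lesssim\bigl(\tau^{-2}\beta_\Delta(\mathbf u)+h\norm{\mathbf u}_\Delta\bigr)
\norm{\mathbf v}_\Delta.
\]
\end{lem}

\begin{proof}
Subtract from $u$ an affine function so that the difference $u'$ and its gradient
have mean zero. By Bogovskii's theorem \cite[Section~III.3]{Ga11}, $u'=\Div\varphi$
with $\varphi\in H^1_0(\Delta)^{d\times n}$ and
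$\norm{\nabla\varphi}_\Delta\lesssim\norm{u'}_\Delta$. Since
$\norm{u'}_\Delta^2=-(\nabla u',\varphi)_\Delta$, we get
$\norm{u'}_\Delta\lesssim h\beta_\Delta(\nabla u)$. The first term is now estimated
from
\[
(\chi\nabla u',J^+)_\Delta=-(\nabla\chi\otimes u',J^+)_\Delta-(\chi u',\Div J^+)_\Delta.
\]
For the second, let $v'=v-v_\Delta$ and write
\[
(\chi(J-J_\Delta),\nabla v)_\Delta
=-(J-J_\Delta,\nabla\chi\otimes v')_\Delta-(\Div J,\chi v')_\Delta.
\]
Here $\norm{v'}_\Delta\lesssim h\norm{\nabla v}_\Delta$ and
$h\norm{\nabla(\nabla\chi\otimes v')}_\Delta\lesssim\tau^{-2}\norm{\nabla v}_\Delta$.
\end{proof}

\section{Cell problems of finite resolution}\label{sec cell}

Let $\M=\R^{d\times m}$, and for $F\in\M$ put $[F]=1+\abs F$. Given a continuous
function $W\colon\M\to\R$, define
\[
W_N(F)=\inf_{\varphi\in\set P_N}\int_QW(F+\nabla\varphi).
\]
Then $W=W_1\ge W_2\ge W_4\ge\cdots$. We say that $W$ is \emph{$(L,N)$-regular} if,
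for all $N'\le N$ and $F,G\in\M$,
\begin{equation}\label{regular}
\abs{W_{N'}(F)}\le L[F]^2,\qquad
\abs{W_{N'}(F)-W_{N'}(G)}\le L([F]+[G])\abs{F-G}.
\end{equation}

\begin{lem}\label{lem regular}
Let $W$ be the infimum of a family of quadratic polynomials with coefficients
bounded by $L$. If $W_N(F)\ge-L[F]^2$ for all $F$, then $W$ is $(CL,N)$-regular.
\end{lem}

\begin{proof}
The first bound follows from $W_N\le W_{N'}\le W$. For every $\varphi$ the function
$F\mapsto\int_QW(F+\nabla\varphi)-CL\abs F^2$ is concave, and hence so is
$W_{N'}-CL\abs{\cdot}^2$. The latter is bounded by $CL[F]^2$ on the ball of radius
$[F]$ about $F$, so its slope at $F$ is at most $CL[F]$.
\end{proof}

\subsection{Averaging over resolutions}

\begin{lem}\label{lem average}
Let $W$ be $(1,N)$-regular, let $T$ be a positive integer with $K^{4T}\le N$, and put
\[
U=\frac1T\sum_{j=0}^{T-1}W_{K^{4j}}.
\]
Then for all $F\in\M$ and $\psi\in\set T_K$
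\[
\int_QU(F+\nabla\psi)\ge U(F)-C(T^{-1}+K^{-1/2})\bigl([F]^2+\norm{\nabla\psi}^2\bigr).
\]
\end{lem}

\begin{proof}
Suppose that $K^4N'\le N$, and take first $\varphi\in\set P_{K^3}$. On each dyadic
cube of side $K^{-4}$ that lies in a single simplex, $\nabla\varphi$ is constant.
There we add to $\varphi$ a rescaled copy of an almost optimal function in the
definition of $W_{N'}(F+\nabla\varphi)$. The result belongs to $\set P_{K^4N'}$. On
the remaining cubes we use the bound $W\le W_{N'}+2[\cdot]^2$. They occupy a
fraction $O(1/K)$ of each simplex, so
\[
W_{K^4N'}(F)\le\int_QW_{N'}(F+\nabla\varphi)
+CK^{-1}\bigl([F]^2+\norm{\nabla\varphi}^2\bigr).
\]

Now let $\psi\in\set T_K$ and $\psi_K=K^{-1}\psi(K\cdot)$, and let $\chi$ be a
$K^{-1}$-cut-off for $Q$. Then
$\norm{\nabla^2(\chi\psi_K)}\lesssim K^2\norm{\nabla\psi}$. By \eqref{interp} and
\eqref{cutoff}, there is $\varphi\in\set P_{K^3}$ with
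$\norm{\nabla\varphi-\nabla\psi_K}\lesssim K^{-1/2}\norm{\nabla\psi}$. The fields
$\nabla\psi_K$ and $\nabla\psi$ have the same distribution, so \eqref{regular} gives
\[
W_{K^4N'}(F)\le\int_QW_{N'}(F+\nabla\psi)
+CK^{-1/2}\bigl([F]^2+\norm{\nabla\psi}^2\bigr).
\]
Average this over $N'=K^{4j}$ with $0\le j<T$. The left side becomes
$U(F)-T^{-1}(W(F)-W_{K^{4T}}(F))$, which is at least $U(F)-2T^{-1}[F]^2$.
\end{proof}

\subsection{Smoothing}

The error in Lemma~\ref{lem average} does not tend to zero with $\nabla\psi$, so
the lemma cannot be applied on an unlimited number of scales. We now remove this
defect.

Fix a smooth probability density supported in the unit ball of $\M$, and let $U_r$
be the corresponding mollification of $U$ at scale $r$. If
\begin{equation}\label{U lip}
\abs{U(F)-U(G)}\le([F]+[G])\abs{F-G},
\end{equation}
then
\begin{equation}\label{U derivatives}
\abs{D^iU_r(G)}\lesssim r^{1-i}([G]+r)\quad(i=1,2,3),\qquad
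\abs{\partial_rU_r(G)}\lesssim[G]+r.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L_2(Q;\M)$ onto $\nabla\set T_K$.

\begin{lem}\label{lem smoothing}
Let $0<\rho\le1$. Suppose that $U$ satisfies \eqref{U lip} and that
\begin{equation}\label{approx jensen}
\int_QU(F+\nabla\psi)\ge U(F)-C\rho^7\bigl([F]^2+\norm{\nabla\psi}^2\bigr)
\end{equation}
for all $F\in\M$ and $\psi\in\set T_K$. Let $R\ge[F]$ and $r=\rho R$. Then for every
$f\in L_2(Q;\M)$ with mean zero
\[
\int_QU_r(F+f)\ge U_r(F)-C\rho\norm f^2-C\rho^{-1}\norm f\norm{f-\Pi f}.
\]
\end{lem}

\begin{proof}
Put $g_G(\xi)=U_r(G+\xi)-U_r(G)-DU_r(G)\xi$. For all $G$ and $\xi$,
\begin{equation}\label{Dg}
\abs{Dg_G(\xi)}=\abs{DU_r(G+\xi)-DU_r(G)}\lesssim r^{-1}([G]+r)\abs\xi.
\end{equation}
This follows from \eqref{U derivatives} with $i=2$ if $\abs\xi\le[G]+r$, and with
$i=1$ otherwise. We also claim that, for all $S$ and $\xi$,
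\begin{equation}\label{shift g}
\abs{g_{F+S}(\xi)-g_F(\xi)}\lesssim\rho^{-2}R^{-1}\abs S\abs\xi^2.
\end{equation}
If $\abs S\ge R$, then by \eqref{Dg} each term on the left obeys this bound. If
$\abs S\le R$, put $G=F+tS$ with $0\le t\le1$ and note that
\[
\frac d{dt}g_G(\xi)=\bigl(DU_r(G+\xi)-DU_r(G)-D^2U_r(G)\xi\bigr)S.
\]
For $\abs\xi\le R$ this is $O(\rho^{-2}R^{-1}\abs\x{}\!^2\abs S)$ by
\eqref{U derivatives} with $i=3$. For $\abs\xi\ge R$ it is
$O(\rho^{-1}\abs\xi\abs S)$ by \eqref{Dg} and \eqref{U derivatives} with $i=2$.
This proves \eqref{shift g}.

Next we show that
\begin{equation}\label{relative}
\int_Qg_F(\nabla\psi)\ge-C\rho\norm{\nabla\psi}^2,\qquad\psi\in\set T_K.
\end{equation}
Let $e=\norm{\nabla\psi}^2>0$. Mollifying \eqref{approx jensen} gives
\begin{equation}\label{absolute}
\int_QU_r(F+\nabla\Psi)-U_r(F)\ge-C\rho^7\bigl(R^2+\norm{\nabla\Psi}^2\bigr),
\qquad\Psi\in\set T_K.
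\end{equation}
If $e\ge\rho^6R^2$, then \eqref{relative} follows by taking $\Psi=\psi$. Otherwise
choose an integer $\nu$ with $\rho^6R^2\le\nu e\le2\rho^6R^2$. Let
$y_1,\dots,y_\nu$ be independent and uniformly distributed in $Q$, and put
\[
\Psi=\sum_{i=1}^\nu\psi(\cdot+y_i)\in\set T_K.
\]
For fixed $x$, the matrices $\xi_i=\nabla\psi(x+y_i)$ are independent, have mean
zero and are distributed as $\nabla\psi$. Let $S_i=\xi_1+\dots+\xi_i$. Taking the
expectation in \eqref{absolute} and telescoping, we obtain
\[
\sum_{i=1}^\nu\E\,g_{F+S_{i-1}}(\xi_i)=\E\,U_r(F+S_\nu)-U_r(F)
\ge-C\rho^7R^2\ge-C\rho\nu e.
\]
On the other hand, $\E\abs{S_{i-1}}\le(\nu e)^{1/2}\lesssim\rho^3R$. By
\eqref{shift g} and independence, each term of the sum differs from
$\int_Qg_F(\nabla\psi)$ by at most $C\rho e$. Division by $\nu$ gives
\eqref{relative}.

Finally, $\int_QU_r(F+f)-U_r(F)=\int_Qg_F(f)$, and by \eqref{Dg}
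\[
\abs{g_F(f)-g_F(\Pi f)}\lesssim\rho^{-1}(\abs f+\abs{\Pi f})\abs{f-\Pi f}.
\]
It remains to integrate and apply \eqref{relative} to $\nabla\psi=\Pi f$.
\end{proof}

\subsection{Separation of scales}

Let $K=2^M$ with $M\ge1$. For $k\ge0$ put $\op D_k=\op E_{(k+1)M}-\op E_{kM}$, and
let $\Pi_k$ be the projection in $L_2(Q;\M)$ that acts on each dyadic cube of
generation $kM$ as the rescaled projection~$\Pi$.

\begin{lem}\label{lem separation}
For any $\phi\in\tilde H^1(Q)^m$ there are an integer $l\ge0$ and a point $y\in Q$
such that the function $\phi_{l,y}(x)=2^{-l}\phi(2^lx+y)$ satisfies
\[
\sum_{k\ge0}\norm{(I-\Pi_k)\op D_k\nabla\phi_{l,y}}^2
\lesssim M^{-1}\norm{\nabla\phi}^2.
\]
\end{lem}

\begin{proof}
Extend all operators to complex fields, and put $\mu(t)=\min\{t,1/t\}$. Consider
first a plane wave $f=t^{-1}(\zeta\otimes a)e^{2\pi i\zeta\cdot x}$, where
$\zeta\in\R^d$, $t=\abs\zeta>0$ and $\abs a=1$. We claim that
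\begin{equation}\label{plane wave}
\norm{(I-\Pi)\op D_0f}^2\lesssim\mu(t)+\mu(t/K).
\end{equation}
Direct calculation gives $\norm{f-\op E_jf}\lesssim2^{-j}t$ and
$\norm{\op E_jf}\lesssim2^j/t$. If $t\le1$, then
$\norm{\op D_0f}\le\norm{f-\op E_0f}\lesssim t$. If $t\ge K$, then
$\norm{\op D_0f}\le\norm{\op E_Mf}\lesssim K/t$. In the remaining case,
$\norm{\op D_0f-f}\lesssim1/t+t/K$. Let $\chi$ be a $t^{-1}$-cut-off for $Q$ and put
$\psi=(2\pi it)^{-1}\chi ae^{2\pi i\zeta\cdot x}$. This function extends
periodically, $\norm{\nabla\psi-f}^2\lesssim1/t$, and
$\norm{\nabla^2\psi}\lesssim t$. Truncating its Fourier series, we find that
$\norm{(I-\Pi)\nabla\psi}\lesssim t/K$. This proves \eqref{plane wave}.

Let $b_\xi=2\pi i\xi\otimes\hat\phi(\xi)$, $\xi\in\Z^d\setminus\{0\}$, be the Fourier
coefficients of $\nabla\phi$. The contributions of different $\xi$ are orthogonal
as functions of $y$. So, applying \eqref{plane wave} on each cube of generation
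$kM$, we get
\[
\int_Q\norm{(I-\Pi_k)\op D_k\nabla\phi_{l,y}}^2\,dy
\lesssim\sum_\xi\abs{b_\xi}^2
\bigl(\mu(2^{l-kM}\abs\xi)+\mu(2^{l-(k+1)M}\abs\xi)\bigr).
\]
Sum over $k\ge0$ and $0\le l<M$. The exponent $l-kM$ takes each integer value at
most once, and $\sum_{i\in\Z}\mu(2^it)\le4$ for all $t$. The total is therefore at
most $C\norm{\nabla\phi}^2$, and some pair $(l,y)$ does no worse than the average.
\end{proof}

\section{Main results}\label{sec results}

In all the statements, $N\ge2$ is a power of $2$.

\begin{thm}\label{thm G}
If $\set K$ satisfies \eqref{ellipticity}, then
\[
\sup_{a\in\set G}\dist(a,\set G_N)\le C(\log N)^{-1/22},
\]
where $C$ depends only on $d$, $n$, $s$ and $\lambda$.
\end{thm}

\begin{thm}\label{thm lower}
For $d=2$, $n=4$ and $s=2$ there are a set $\set K$ satisfying \eqref{ellipticity},
a point $a\in\set G$ and a constant $c>0$ such that
$\dist(a,\set G_N)\ge c(\log N)^{-12}$ for all $N$.
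\end{thm}

\begin{thm}\label{thm R}
Let $\set K$ satisfy \eqref{ellipticity}, let $(A,\theta)$ be an arbitrary mixture,
and put $\eps=N^{-3}$. Then there is a map
$(A_N,\theta_N)\colon\R^d\times\R^d\to\set K$, constant in the first variable on the
dyadic cubes of side $N^{-2}$, periodic in the second and constant in it on the
pixels of side $1/N$, such that $\op A_N^\eps=-\Div A_N(x,x/\eps)\nabla$ satisfies
\[
\norm{(\op A+1)^{-1}f-(\op A_N^\eps+1)^{-1}f}_{\R^d}
\le C(\log N)^{-\gamma}\norm f_{\R^d}
\]
for all $f\in L_2(\R^d)^n$. The means of $\theta(x)$ and $\theta_N(x,x/\eps)$ over any
dyadic cube of side $1/N$ differ by at most $C(\log N)^{-1/22}$. The constants $C$
and $\gamma>0$ depend only on $d$, $n$, $s$ and $\lambda$.
\end{thm}

Recall from \cite{D08} that the quasiconvex envelope of an integrand of quadratic
growth that is bounded below is
$W^{qc}(F)=\inf\{\int_QW(F+\nabla\phi)\colon\phi\in\tilde H^1(Q)^m\}$.

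\begin{thm}\label{thm W}
Suppose that $W\colon\R^{d\times m}\to\R$ satisfies
\[
\lambda\abs F^2-\lambda^{-1}\le W(F)\le\lambda^{-1}[F]^2,\qquad
\abs{W(F)-W(G)}\le\lambda^{-1}([F]+[G])\abs{F-G}.
\]
Then for all $F$
\[
0\le W_N(F)-W^{qc}(F)\le C(\log N)^{-1/11}[F]^2,
\]
where $C$ depends only on $d$, $m$ and $\lambda$.
\end{thm}

\begin{thm}\label{thm c}
Let $\set K$ be any compact set of phases with $\abs A\le1$. Then
\[
c_N(\set K)-C_0(\log N)^{-1/22}\le c(\set K)\le c_N(\set K),
\]
where $C_0$ depends only on $d$ and $n$. Consequently, \eqref{garding} holds for all
locally periodic coefficients with values in $\set K$ if and only if
$c_N(\set K)>C_0(\log N)^{-1/22}$ for some $N$.
\end{thm}

\begin{rem}
The constants in Theorems~\ref{thm G}, \ref{thm W} and~\ref{thm c} are effective;
no compactness argument enters their proofs. Suppose that $\set K$ is finite and
has rational entries. Then $\set G_N$ is finite, and each of its points can be
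computed to any accuracy: minimize $\norm{J-AE}$ over finer and finer finite
element spaces until Lemma~\ref{lem residual} certifies the result. Thus there is
an algorithm that computes $\set G$ to any prescribed accuracy in the Hausdorff
distance. In particular, it gives outer bounds that converge to $\set G$. The
algorithm is an exhaustive search, and no claim is made about its practical value.
\end{rem}

\begin{rem}
For finite $\set K$, the inequality $c_N(\set K)>t$ says that finitely many
Hermitian matrices, one for each assignment of phases to the simplices, are
positive definite. Each test in Theorem~\ref{thm c} is thus a finite system of
polynomial inequalities in the entries of the phases. The criterion concerns the
range of the coefficients. A particular mixture can, of course, be coercive even
when $c(\set K)\le0$.
\end{rem}

\begin{rem}
Theorems~\ref{thm G} and~\ref{thm lower} show that the resolution needed in the
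worst case to reach accuracy $\delta$ is exponential in a power of $1/\delta$. I do
not know the optimal power. The set $\set K$ in Theorem~\ref{thm lower} consists of
two curves and a point, and I do not know whether finitely many phases can produce
so slow a rate.
\end{rem}

\section{Proof of the main results}\label{sec proofs}

All the upper bounds rest on the following inequality.

\begin{lem}\label{lem key}
If $W$ is $(L,N)$-regular and $N\ge2$, then for all $F\in\M$ and
$\phi\in\tilde H^1(Q)^m$
\begin{equation}\label{key}
W_N(F)\le\int_QW(F+\nabla\phi)
+CL(\log N)^{-1/11}\bigl([F]^2+\norm{\nabla\phi}^2\bigr),
\end{equation}
where $C$ depends only on $d$ and $m$.
\end{lem}

\begin{proof}
We may take $L=1$. Define $\rho$ by $16\rho^{-11}=\log N$. If $\rho>1$, the claim
follows from the first bound in \eqref{regular}. Otherwise put
\[
M=\lceil\rho^{-4}\rceil,\qquad K=2^M,\qquad T=\lceil\rho^{-7}\rceil.
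\]
Then $K^{4T}\le N$ and $T^{-1}+K^{-1/2}\lesssim\rho^7$. So the function $U$ of
Lemma~\ref{lem average} satisfies \eqref{U lip} and \eqref{approx jensen}, and
$W_N\le U\le W$.

Replace $\phi$ by the function $\phi_{l,y}$ of Lemma~\ref{lem separation}. This does
not change the distribution of $\nabla\phi$. Consider the martingale
$F_k=F+\op E_{kM}\nabla\phi$, which starts at $F_0=F$, and its increments
$f_k=\op D_k\nabla\phi$. Then
\begin{equation}\label{increments}
\sum_k\norm{f_k}^2=\norm{\nabla\phi}^2,\qquad
\sum_k\norm{f_k-\Pi_kf_k}^2\lesssim\rho^4\norm{\nabla\phi}^2.
\end{equation}
Put $R_k=\max_{i\le k}[F_i]$, $R_\infty=\sup_kR_k$ and $r_k=\rho R_k$. By Doob's
inequality, $\int_QR_\infty^2\lesssim[F]^2+\norm{\nabla\phi}^2$.

On each dyadic cube of generation $kM$, the functions $F_k$ and $R_k$ are constant
and $f_k$ has mean zero. Applying Lemma~\ref{lem smoothing} on each such cube and
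adding up, we obtain
\begin{equation}\label{one step}
\int_QU_{r_k}(F_{k+1})\ge\int_QU_{r_k}(F_k)
-C\rho\norm{f_k}^2-C\rho^{-1}\norm{f_k}\norm{f_k-\Pi_kf_k}.
\end{equation}
By the last bound in \eqref{U derivatives}, we have pointwise
\[
\abs{U_{r_{k+1}}(F_{k+1})-U_{r_k}(F_{k+1})}\lesssim\rho(R_{k+1}-R_k)R_\infty,
\qquad\abs{U_{r_k}(F_k)-U(F_k)}\lesssim\rho R_\infty^2.
\]
The first of these errors sum over $k$ to at most $C\rho R_\infty^2$. Summing
\eqref{one step} and using \eqref{increments}, we conclude that for every $k$
\[
\int_QU(F_k)\ge U(F)-C\rho\bigl([F]^2+\norm{\nabla\phi}^2\bigr).
\]
Since $F_k\to F+\nabla\phi$ in $L_2$, the left side tends to
$\int_QU(F+\nabla\phi)$. Now \eqref{key} follows from $W_N\le U\le W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm W}]
The first inequality is obvious. Comparison with the zero test function shows that
almost optimal functions in the definitions of $W_{N'}(F)$ and $W^{qc}(F)$ satisfy
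$\norm{\nabla\phi}\lesssim[F]$. Using an almost optimal function for $W_{N'}(F)$ as
a competitor for $W_{N'}(G)$, we see that $W$ is $(C,N)$-regular. It remains to
apply \eqref{key} to almost optimal functions for $W^{qc}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm c}]
The upper bound is obvious. Identify $\C^{d\times n}$ with $\R^{d\times2n}$, and put
\[
\kappa=(\log N)^{-1/22},\qquad W(\xi)=q(\xi)-(c_N(\set K)-\kappa)\abs\xi^2.
\]
This is an infimum of quadratic forms with bounded coefficients, so
$W(F+\xi)\ge W(\xi)-C\abs F\abs\xi-C\abs F^2$. Also,
$\int_QW(\nabla\varphi)\ge\kappa\norm{\nabla\varphi}^2$ for $\varphi\in\set P_N$.
Hence $W_N(0)=0$ and $W_N(F)\ge-C\kappa^{-1}\abs F^2$. By Lemma~\ref{lem regular},
$W$ is $(C\kappa^{-1},N)$-regular. Apply \eqref{key} with $F=0$ and with $t\phi$ in
place of $\phi$, and let $t\to\infty$. This gives
\[
\int_QW(\nabla\phi)\ge-C\kappa\norm{\nabla\phi}^2,
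\]
which is the lower bound. The last assertion follows from
Lemma~\ref{lem garding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm G}]
Since $\set G$ is bounded, we may assume that $N\ge4$. It suffices to approximate
the effective pair $(A^0,\theta^0)$ of a periodic mixture $(A,\theta)$.

We first express the fields of this mixture through one gradient. Let
$E=I+\nabla w$ and $J=AE$, and write $J_1,\dots,J_d$ for the spatial components of
$J$. With $\triangle^{-1}$ the inverse Laplacian on periodic functions of mean
zero, put
\[
\Sigma_{kl}=\triangle^{-1}(\partial_lJ_k-\partial_kJ_l),\qquad
\sigma=\nabla\triangle^{-1}(\theta-\theta^0).
\]
Then $\Sigma_{kl}=-\Sigma_{lk}$, $J_k=A^0_k+\sum_l\partial_l\Sigma_{kl}$ and
$\theta=\theta^0+\Div\sigma$. Collect the real and imaginary parts of the entries of
$w$, $\Sigma_{kl}$ ($k<l$) and $\sigma$ into one function $\phi\in\tilde H^1(Q)^m$,
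where $m$ depends only on $d$, $n$ and $s$. Then $\norm{\nabla\phi}\lesssim1$ and
\[
(E,J,\theta)=(I,A^0,\theta^0)+\op L\nabla\phi
\]
for a fixed real-linear map $\op L$. For $\xi\in\M$ write
$(E_\xi,J_\xi,\theta_\xi)=(I,A^0,\theta^0)+\op L\xi$, and define
\[
W(\xi)=\min_{(B,\eta)\in\set K}\bigl(\abs{J_\xi-BE_\xi}^2+\abs{\theta_\xi-\eta}^2\bigr).
\]
This function is nonnegative, so it is $(C,N)$-regular by Lemma~\ref{lem regular}.
Moreover, $W(\nabla\phi)=0$ almost everywhere.

Let $N'$ be the largest power of $2$ with $(N')^2\le N$, and put
$\kappa=(\log N)^{-1/22}$. By \eqref{key} with $F=0$, there is
$\varphi\in\set P_{N'}$ such that $\int_QW(\nabla\varphi)\lesssim\kappa^2$. Let
\[
(E',J',\theta')=(I,A^0,\theta^0)+\op L\nabla\varphi.
\]
Then $E'-I$ is a periodic gradient, $J'$ is divergence free, and the means of $J'$
and $\theta'$ are $A^0$ and $\theta^0$. On each simplex these fields are constant.
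Choosing there a phase that attains the minimum in $W$, we get a periodic mixture
$(B,\eta)$ with
\[
\norm{J'-BE'}^2+\norm{\theta'-\eta}^2\lesssim\kappa^2.
\]
In particular, $\norm{E'}\lesssim1$ by Lemma~\ref{lem residual}.

On each pixel of side $1/N$ that is not contained in a single simplex, replace
$(B,\eta)$ by one fixed phase. These pixels occupy a fraction $O(1/N')$ of each
simplex, so the left side of the last estimate remains
$O(\kappa^2+(1+\norm{E'}^2)/N')=O(\kappa^2)$. The effective pair of the new mixture
lies in $\set G_N$, and by Lemma~\ref{lem residual} it is within $C\kappa$ of
$(A^0,\theta^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm R}]
Put $M=\log N$, $\delta=M^{-1/(2d+2)}$ and $\kappa=M^{-1/22}$.

We begin by choosing, in each unit cube $Q_z$, a scale at which all solutions have
small weak oscillation. For $u\in\set H_z$ let
\[
B_j(u)^2=\sum_\Delta\bigl(\beta_\Delta(\nabla u)^2+\beta_\Delta(A\nabla u)^2\bigr),
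\]
the sum being over the dyadic cubes $\Delta\subset Q_z$ of generation $j$. Each
$B_j$ is a seminorm, and $\sum_jB_j(u)^2\lesssim\norm{\nabla u}_{Q_z}^2$ by
\eqref{carleson}. Let $\sigma\le1$ be an integer power of $2$ comparable to
$\delta^2$. Let $\set H_z'$ be the subspace of those $u\in\set H_z$ that have mean
zero on each dyadic cube of side $\sigma$ in $Q_z^*$. By Poincar\'e's inequality and
\eqref{local}, $B_j(u)\lesssim\sigma^{1/2}\norm u_{\set H_z}$ for $u\in\set H_z'$ and
all $j$. The orthogonal complement of $\set H_z'$ has an orthonormal basis
$\{u_i\}$ with $O(\sigma^{-d})$ elements. Hence there is $j=j(z)$ with $M\le j<2M$
such that
\[
\sum_iB_j(u_i)^2\lesssim\sigma^{-d}M^{-1}\lesssim\delta^2.
\]
Splitting an arbitrary $u$ into its two components, we get
\begin{equation}\label{good scale}
B_{j(z)}(u)\lesssim\delta\norm u_{\set H_z},\qquad u\in\set H_z.
\end{equation}

From now on $\Delta$ runs over the cubes of generation $j(z)$ in $Q_z$, for all
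$z\in\Z^d$. These cubes partition $\R^d$, and their sides $h$ satisfy
$N^{-2}<h\le N^{-1}$. Rescale the restriction of $(A,\theta)$ to $\Delta$ and extend
it periodically. Let $(A^0_\Delta,\theta^0_\Delta)$ be the effective pair of this
periodic mixture. By Theorem~\ref{thm G}, there is a periodic mixture, constant on
the pixels of side $1/N$, whose effective pair $(B^0_\Delta,\eta^0_\Delta)$ is within
$C\kappa$ of $(A^0_\Delta,\theta^0_\Delta)$. For $x\in\Delta$ we let
$(A_N,\theta_N)(x,\cdot)$ be this mixture. Since $\Delta$ is a union of
$\eps$-periods, the assertion about the means of $\theta$ follows. Write
$B(x)=A_N(x,x/\eps)$.

Let $f,g\in L_2(\R^d)^n$, and put
\[
u=(\op A+1)^{-1}f,\quad J=A\nabla u,\qquad
v=((\op A_N^\eps)^*+1)^{-1}g,\quad J^+=B^*\nabla v.
\]
Then
\begin{equation}\label{identity}
\bigl((\op A+1)^{-1}f-(\op A_N^\eps+1)^{-1}f,g\bigr)_{\R^d}
=(\nabla u,J^+)_{\R^d}-(J,\nabla v)_{\R^d}.
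\end{equation}
Fix $\Delta$ and a $\tau$-cut-off $\chi$ for it. Let $\mathbf u=(u,J)$,
$\mathbf v=(v,J^+)$, $\xi=(\nabla u)_\Delta$ and
\[
e_\Delta=\tau^{-2}\beta_\Delta(\mathbf u)
+(\tau^{1/2}+\tau^{-2}N^{-1}+\kappa)\norm{\mathbf u}_\Delta.
\]
We apply Lemma~\ref{lem divcurl} three times.

First, for a unit $\zeta\in\C^{d\times n}$, let $v_\zeta$ be the sum of the linear
function with gradient $\zeta$ and its $\Delta$-periodic corrector for $A^*$. The
field $A^*\nabla v_\zeta$ is divergence free and has mean $(A^0_\Delta)^*\zeta$, and
$\norm{\nabla v_\zeta}_\Delta\lesssim\abs\Delta^{1/2}$. Since
$(\chi\nabla u,A^*\nabla v_\zeta)_\Delta=(\chi J,\nabla v_\zeta)_\Delta$, the lemma
gives
\[
\abs{(\chi\xi,A^*\nabla v_\zeta)_\Delta-(\chi J_\Delta,\nabla v_\zeta)_\Delta}
\lesssim e_\Delta\abs\Delta^{1/2}.
\]
By Cauchy's inequality, removing $\chi$ changes the left side by at most
$C\tau^{1/2}\norm{\mathbf u}_\Delta\abs\Delta^{1/2}$. It then becomes
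$\abs\Delta\abs{\langle A^0_\Delta\xi-J_\Delta,\zeta\rangle}$. As
$\abs{A^0_\Delta-B^0_\Delta}\lesssim\kappa$, we conclude that
\begin{equation}\label{flux 1}
\abs\Delta^{1/2}\abs{B^0_\Delta\xi-J_\Delta}\lesssim e_\Delta.
\end{equation}

Second, let $u_\xi$ be the sum of the linear function with gradient $\xi$ and its
$\eps$-periodic corrector for $B$ on $\Delta$. The fields $\nabla u_\xi$ and
$B\nabla u_\xi$ have means $\xi$ and $B^0_\Delta\xi$. Since $\eps/h\le1/N$, their weak
oscillations are $O(N^{-1}\norm{\mathbf u}_\Delta)$ by \eqref{beta periodic}. We have
$(\chi\nabla u_\xi,J^+)_\Delta=(\chi B\nabla u_\xi,\nabla v)_\Delta$, so the lemma gives
\begin{equation}\label{flux 2}
\abs{(\chi\xi,J^+)_\Delta-(\chi B^0_\Delta\xi,\nabla v)_\Delta}
\lesssim e_\Delta\norm{\mathbf v}_\Delta.
\end{equation}

Third, we apply the lemma to $\mathbf u$ and $\mathbf v$ themselves. Together with
\eqref{flux 1} and \eqref{flux 2}, this yields
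\[
\abs{(\chi\nabla u,J^+)_\Delta-(\chi J,\nabla v)_\Delta}
\lesssim e_\Delta\norm{\mathbf v}_\Delta.
\]

Now we sum over $\Delta$. The energy estimate gives
$\sum_z\norm u_{\set H_z}^2\lesssim\norm f_{\R^d}^2$ and
$\sum_\Delta\norm{\mathbf v}_\Delta^2\lesssim\norm g_{\R^d}^2$. By
\eqref{good scale} and the inequality $N^{-1}\lesssim\delta$,
\[
\Bigl(\sum_\Delta e_\Delta^2\Bigr)^{1/2}
\lesssim(\tau^{-2}\delta+\tau^{1/2}+\kappa)\norm f_{\R^d}.
\]
The set where the cut-offs differ from $1$ has measure $O(\tau)$ in each unit cube.
By the second estimate in \eqref{local}, the $L_2$-norm of $\nabla u$ on this set is
$O(\tau^{1/2-1/p}\norm f_{\R^d})$. Therefore \eqref{identity} is bounded by
\[
C(\tau^{-2}\delta+\tau^{1/2-1/p}+\kappa)\norm f_{\R^d}\norm g_{\R^d}.
\]
The choice $\tau=\delta^{1/3}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lower}]
The phases are indexed by the points $p=(X,Y)$ of
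\[
\Gamma=\{(t-1,t)\colon0\le t\le1\}\cup\{(t,t-1)\colon0\le t\le1\}\cup\{(1,1)\}.
\]
Let $P=\diag(X,Y)$. Write a function with four components as $(w,u,v)$, where
$u=(u^1,u^2)$, and define the tensor of the phase $p$ by
\[
A(\nabla w,\nabla u,\nabla v)
=\Bigl(\nabla w,\ \nabla u-\tfrac14P\,\partial_1w,\
\nabla v+\tfrac14(P:\nabla u)e_1\Bigr).
\]
Since $\abs P\le\sqrt2$, we have $\Re A\ge3/4$. The label has two entries. The
first is $\abs p^2$, and the second is $1$ for $p=(1,1)$ and $0$ otherwise.

A periodic mixture is then a periodic function $p$ with values in $\Gamma$. Let
$\bar p$ be its mean and $\vartheta$ the measure of $\{x\in Q\colon p(x)=(1,1)\}$. Let
$\nabla\omega$ be the orthogonal projection of $P$ onto the periodic gradients, and
put
\[
Z=P-P_Q-\nabla\omega,\qquad
\epsilon^2=\norm Z^2=\norm p^2-\abs{\bar p}^2-\norm{\nabla\omega}^2.
\]
The solution of the cell problem with mean gradient $(e_1,0,0)$ has
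$\nabla w=e_1$ and $\nabla u=\frac14\nabla\omega$. Its mean flux is
$(e_1,-\frac14P_Q,\frac1{16}\norm{\nabla\omega}^2e_1)$. Hence $\bar p$, $\vartheta$ and
$\epsilon^2$ are Lipschitz functions of the effective pair.

We show that $\set G$ contains a point $a$ at which
\begin{equation}\label{target}
\bar p=0,\qquad\vartheta=e^{-2},\qquad\epsilon=0.
\end{equation}
Let $1/h$ be a large integer. Split the point $(t,t)$ into $(t-1,t)$ and $(t+h,t)$,
the latter with weight $(1+h)^{-1}$. Then split $(t+h,t)$ into $(t+h,t+h-1)$ and
$(t+h,t+h)$, the latter with weight $1-h$. These splittings preserve the barycenter
and go along rank-one diagonal matrices. Starting from $(0,0)$ and making $1/h$
rounds, we get a laminate of finite order supported in $\Gamma$ that gives $(1,1)$
the mass $((1-h)/(1+h))^{1/h}$. Such a laminate is the weak limit of the
distributions of uniformly bounded periodic gradients \cite{Mu99b}. Replace each of
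these gradients by a nearest matrix $\diag p$ with $p\in\Gamma$, pass to the limit,
and then let $h\to0$. Since $\set G$ is compact, we obtain \eqref{target}.

Now let $p$ be constant on the pixels of side $1/N$, where $N=2^k$. Halve $Q$
alternately in the directions $x_1$ and $x_2$, and let $p_j=(X_j,Y_j)$ be the
function equal to the mean of $p$ on each rectangle obtained after $j$ steps. This
is a martingale in $[-1,1]^2$ with $p_0=\bar p$ and $p_{2k}=p$. Put
$\eta_j=X_{j+1}-X_j$ if step $j+1$ halves in the direction $x_2$, and
$\eta_j=Y_{j+1}-Y_j$ otherwise. We claim that
\begin{equation}\label{zigzag}
\int_Q\abs{\eta_j}\lesssim\epsilon^{1/2}.
\end{equation}
By symmetry, consider a rectangle $R$ that is cut into a lower half $R_-$ and an
upper half $R_-+be_2$. Its width is comparable to $b$. On $R$, the quantity
$2\abs{\eta_j}$ is the modulus of the mean of $X(x+be_2)-X(x)$ over $R_-$. Insert
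into this mean a $\tau$-cut-off in the variable $x_1$, which changes it by
$O(\tau)$. Next, $X$ differs from $\partial_1\omega^1$ by a constant and an entry of
$Z$, while $-\partial_2\omega^1$ is an entry of $Z$. Integrating by parts in $x_1$
and writing $\omega^1(x+be_2)-\omega^1(x)$ as an integral of $\partial_2\omega^1$, we
get $\abs{\eta_j}\lesssim\tau+\tau^{-1}\abs Z_R$ on $R$. Summation over $R$ and the
choice $\tau=\min\{\epsilon^{1/2},1\}$ give \eqref{zigzag}.

Let $\mu=\max\{X,Y\}$ and
\[
V(X,Y)=e^{2\mu}(1-\abs{X-Y}).
\]
This function is of class $C^1$ and symmetric, and
$\partial_X^2V=-4(X-Y)_+e^{2X}$. It vanishes on the two segments of $\Gamma$, while
$V(0,0)=1$ and $V(1,1)=e^2$. By Taylor's formula, if $p,p'\in[-1,1]^2$ differ in one
coordinate only, then
\[
V(p')\le V(p)+DV(p)(p'-p)-c(\mu'-\mu)_+^3
\]
with an absolute constant $c>0$. Indeed, suppose that they differ in $X$. The
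remainder is never positive, and if $X'>\mu$, its modulus is at least
$4e^{-2}\int_\mu^{X'}(t-\mu)(X'-t)\,dt$. All the terms of this inequality are
Lipschitz in $p'$, so it holds for $p=p_j$ and $p'=p_{j+1}$ with an extra term
$C\abs{\eta_j}$ on the right. Upon integration over $Q$ the linear term drops out.
Summing over $j$ and using \eqref{zigzag}, we find that
\[
e^2\vartheta\le V(\bar p)-c\int_Q\sum_{j<2k}(\mu_{j+1}-\mu_j)_+^3+Ck\epsilon^{1/2}.
\]

Let $\delta$ be the distance from the effective pair of $p$ to $a$. We may assume
that $\delta$ is smaller than a fixed constant. Then \eqref{target} shows that
$\mu_0\le1/2$ and $\vartheta\ge e^{-2}/2$, and that
\[
\abs{e^2\vartheta-V(\bar p)}\lesssim\delta,\qquad\epsilon^2\lesssim\delta.
\]
Where $p=(1,1)$, we have $\sum_j(\mu_{j+1}-\mu_j)_+\ge1/2$, so by H\"older's
inequality the sum of the cubes is at least $(32k^2)^{-1}$. Hence
$k^{-2}\lesssim\delta+k\delta^{1/4}$, and therefore $\delta\gtrsim k^{-12}$.
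\end{proof}

\begin{thebibliography}{NWXZ26}

\bibitem[A02]{A02}
\textsc{G.~Allaire}, \textit{Shape Optimization by the Homogenization Method},
Springer, New York, 2002.

\bibitem[BL11]{BL11}
\textsc{I.~Babu\v ska and R.~Lipton}, \textit{Optimal local approximation spaces for
generalized finite element methods with application to multiscale problems},
Multiscale Model. Simul., 9 (2011), pp.~373--406.

\bibitem[Ba04]{Ba04}
\textsc{S.~Bartels}, \textit{Linear convergence in the approximation of rank-one
convex envelopes}, M2AN Math. Model. Numer. Anal., 38 (2004), pp.~811--820.

\bibitem[BSu03]{BSu03}
\textsc{M.~Sh.~Birman and T.~A.~Suslina}, \textit{Second order periodic differential
operators. Threshold properties and homogenization}, Algebra i Analiz, 15 (2003),
no.~5, pp.~1--108.

\bibitem[Bu84]{Bu84}
\textsc{D.~L.~Burkholder}, \textit{Boundary value problems and sharp inequalities for
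martingale transforms}, Ann. Probab., 12 (1984), pp.~647--702.

\bibitem[Ch99]{Ch99}
\textsc{M.~Chipot}, \textit{The appearance of microstructures in problems with
incompatible wells and their numerical approach}, Numer. Math., 83 (1999),
pp.~325--352.

\bibitem[CFM05]{CFM05}
\textsc{S.~Conti, D.~Faraco and F.~Maggi}, \textit{A new approach to counterexamples
to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for
gradients of separately convex functions}, Arch. Ration. Mech. Anal., 175 (2005),
pp.~287--300.

\bibitem[D08]{D08}
\textsc{B.~Dacorogna}, \textit{Direct Methods in the Calculus of Variations},
2nd ed., Springer, New York, 2008.

\bibitem[DW00]{DW00}
\textsc{G.~Dolzmann and N.~J.~Walkington}, \textit{Estimates for numerical
approximations of rank one convex envelopes}, Numer. Math., 85 (2000), pp.~647--663.

\bibitem[Do85]{Do85}
\textsc{J.~R.~Dorronsoro}, \textit{A characterization of potential spaces},
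Proc. Amer. Math. Soc., 95 (1985), pp.~21--31.

\bibitem[Ga11]{Ga11}
\textsc{G.~P.~Galdi}, \textit{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}, 2nd ed., Springer, New York, 2011.

\bibitem[Gi83]{Gi83}
\textsc{M.~Giaquinta}, \textit{Multiple Integrals in the Calculus of Variations and
Nonlinear Elliptic Systems}, Princeton University Press, Princeton, 1983.

\bibitem[Kr99]{Kr99}
\textsc{J.~Kristensen}, \textit{On the non-locality of quasiconvexity},
Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire, 16 (1999), pp.~1--13.

\bibitem[Kry00]{Kry00}
\textsc{N.~V.~Krylov}, \textit{On the rate of convergence of finite-difference
approximations for Bellman's equations with variable coefficients},
Probab. Theory Related Fields, 117 (2000), pp.~1--16.

\bibitem[LCh84]{LCh84}
\textsc{K.~A.~Lurie and A.~V.~Cherkaev}, \textit{Exact estimates of conductivity of
composites formed by two isotropically conducting media taken in prescribed
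proportion}, Proc. Roy. Soc. Edinburgh Sect.~A, 99 (1984), pp.~71--87.

\bibitem[L96]{L96}
\textsc{M.~Luskin}, \textit{On the computation of crystalline microstructure},
Acta Numer., 5 (1996), pp.~191--257.

\bibitem[MP14]{MP14}
\textsc{A.~M\aa lqvist and D.~Peterseim}, \textit{Localization of elliptic multiscale
problems}, Math. Comp., 83 (2014), pp.~2583--2603.

\bibitem[Mi02]{Mi02}
\textsc{G.~W.~Milton}, \textit{The Theory of Composites}, Cambridge University Press,
Cambridge, 2002.

\bibitem[Mi21]{Mi21}
\bysame, \textit{Some open problems in the theory of composites},
Philos. Trans. Roy. Soc.~A, 379 (2021), 20200115.

\bibitem[M\"u99a]{Mu99a}
\textsc{S.~M\"uller}, \textit{Rank-one convexity implies quasiconvexity on diagonal
matrices}, Internat. Math. Res. Notices, (1999), no.~20, pp.~1087--1095.

\bibitem[M\"u99b]{Mu99b}
\bysame, \textit{Variational models for microstructure and phase transitions},
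in Lecture Notes in Math., vol.~1713, Springer, Berlin, 1999, pp.~85--210.

\bibitem[NTV03]{NTV03}
\textsc{F.~Nazarov, S.~Treil and A.~Volberg}, \textit{The $Tb$-theorem on
non-homogeneous spaces}, Acta Math., 190 (2003), pp.~151--239.

\bibitem[NWXZ26]{NWXZ26}
\textsc{W.~Niu, Y.~Wang, Y.~Xu and J.~Zhuge}, \textit{Quantitative estimates in
quasiperiodic elliptic homogenization with arbitrary frequencies}, arXiv:2611.39294.

\bibitem[R01]{R01}
\textsc{U.~Raitums}, \textit{On the local representation of $G$-closure},
Arch. Ration. Mech. Anal., 158 (2001), pp.~213--234.

\bibitem[RT22]{RT22}
\textsc{A.~R\"uland and A.~Tribuzio}, \textit{On the energy scaling behaviour of a
singularly perturbed Tartar square}, Arch. Ration. Mech. Anal., 243 (2022),
pp.~401--431.

\bibitem[SZ90]{SZ90}
\textsc{L.~R.~Scott and S.~Zhang}, \textit{Finite element interpolation of nonsmooth
functions satisfying boundary conditions}, Math. Comp., 54 (1990), pp.~483--493.

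\bibitem[Se17]{Se17}
\textsc{N.~N.~Senik}, \textit{Homogenization for non-self-adjoint locally periodic
elliptic operators}, arXiv:1703.02023.

\bibitem[Se22]{Se22}
\bysame, \textit{Homogenization for locally periodic elliptic operators},
J. Math. Anal. Appl., 505 (2022), 125581.

\bibitem[Se26]{Se26}
\bysame, \textit{Homogenization for piecewise locally periodic problems on a domain},
arXiv:2611.38763.

\bibitem[ShXZ26]{ShXZ26}
\textsc{Z.~Shen, Y.~Xu and J.~Zhuge}, \textit{Quantitative homogenization of elliptic
equations with infinitely many scales}, arXiv:2605.02561.

\bibitem[\v Sv92]{Sv92}
\textsc{V.~\v Sver\'ak}, \textit{Rank-one convexity does not imply quasiconvexity},
Proc. Roy. Soc. Edinburgh Sect.~A, 120 (1992), pp.~185--189.

\bibitem[T85]{T85}
\textsc{L.~Tartar}, \textit{Estimations fines des coefficients homog\'en\'eis\'es},
in Ennio De Giorgi Colloquium, Pitman, Boston, 1985, pp.~168--187.

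\end{thebibliography}

\end{document}
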